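\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\I{{\mathcal I}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\def\P{{\mathcal P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Autoequivalences attaining the Gromov--Yomdin bound]{On the autoequivalences of K3 surfaces attaining the Gromov--Yomdin bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kikuta and Takahashi asked which functors have categorical entropy equal to the logarithm of their spectral radius on the numerical Grothendieck group. We answer this for autoequivalences of K3 surfaces of Picard rank one. The equality holds if and only if a power of the functor is, up to shift, either exact for a bounded t-structure or a power of a spherical twist. We also show that the cohomological action of any autoequivalence with spectral radius greater than one is realized by a functor satisfying the equality, in essentially one or two ways, and that positive entropy always means purely exponential growth.
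\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Gromov and Yomdin, the topological entropy of a holomorphic self-map of a compact K\"ahler manifold can be read off from cohomology. Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK} attached to an endofunctor $F$ of a derived category an entropy function $h_t(F)$, with $h(F):=h_0(F)$. Kikuta and Takahashi \cite{KT} proved that the pullback by a surjective endomorphism of a smooth projective variety satisfies
\begin{equation}\label{GY}
h(F)=\log\rho([F]),
\end{equation}
where $\rho([F])$ is the spectral radius on the numerical Grothendieck group. They conjectured the same for all autoequivalences.

The inequality $h(F)\ge\log\rho([F])$ always holds \cite{KST}. Equality is known for curves \cite{Kik}, abelian surfaces \cite{Yok} and abelian varieties \cite{Fan2}, among others. It fails on some Calabi--Yau hypersurfaces \cite{Fan1}, on all projective K3 surfaces \cite{Ouc} and on all projective hyperk\"ahler manifolds \cite{Yos}. In a footnote to their conjecture, Kikuta and Takahashi therefore posed the problem of characterizing the functors which satisfy \eqref{GY}.

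Barbacovi and Kim \cite{BK} gave a sufficient condition, namely compatibility with a stability condition. For K3 surfaces of Picard rank one, Fan--Lai \cite{FL} and Wang \cite{Wan1} used entropies to classify cosets of autoequivalences modulo the cohomologically trivial ones, and Wang \cite{Wan2} estimated the entropy and shifting numbers of certain positive products of twists. To our knowledge, the problem has not been solved for any variety on which the conjecture fails. We solve it for very general polarized K3 surfaces of every degree.

\begin{thm*}[Theorems~\ref{axis} and \ref{main1}]
Let $X$ be a complex projective K3 surface of Picard rank one and $F$ an autoequivalence of $\D^b(X)$. Then $h(F)=\log\rho([F])$ if and only if, for some $k\ge1$ and $j\in\ZZ$, the functor $F^k[j]$ preserves the heart of a bounded t-structure or is a power of a spherical twist.

If $h(F)>0$, the equality holds if and only if a shift of $F$ itself preserves such a heart, and if and only if $h_t(F)$ is an affine function of $t$.
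\end{thm*}

The pullback by an automorphism preserves the heart of coherent sheaves. The theorem says that, apart from spherical twists, exactness of this kind is the only source of \eqref{GY}. The next result shows that the conjecture becomes true as a minimum principle, with an almost unique minimizer. Let $\I$ be the group of autoequivalences acting trivially on $H^*(X;\ZZ)$.

\begin{thm*}[Theorem~\ref{main2}]
If $\rho([F])>1$, then $\min_{F'\in\I F}h(F')=\log\rho([F])$. Up to even shifts, the minimizers form one or two conjugacy classes under $\I$.
\end{thm*}

We also prove that if $h(F)>0$, then the mass of $F^nE$ is, for each object $E$, either bounded or comparable to $e^{nh(F)}$. Outside a described class of functors, the second case occurs for all $E\neq0$ (Theorem~\ref{main3}).

The proofs take place on the space of stability conditions modulo $\widetilde{GL}{}^+_2(\RR)$, with the hyperbolic metric studied by Kawatani \cite{Kaw}, completed as in Allcock \cite{All}. A functor of positive entropy translates a geodesic of this space, which may bend at the points where a spherical object becomes massless. We show that each bend increases both the entropy and the cohomological amplitude.

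Several ingredients have precedents. Fan--Lee--Li \cite{FLL} proved that mass is convex away from the massless points, and announced its convexity on the completion in all Picard ranks. We give a self-contained proof in rank one, together with the two sharper statements that we need. The width of an object was the main tool of Bayer--Bridgeland \cite{BB}. Woolf \cite{Woo} compared mass growth with translation length in Bridgeland's metric. The rank estimates in Lemma~\ref{gain} are in the spirit of Keating \cite{Kea}. Our arguments use the signature $(2,1)$ in an essential way, and we make no claim in higher Picard rank.

Sections~2 and~3 fix notation and collect facts on entropy and mass. Section~4 describes the hyperbolic geometry. The results are stated in Section~5 and proved in Section~6.

\section{Notations}

Let $X$ be a complex projective K3 surface with ${\rm Pic}(X)=\ZZ H$, where $H$ is ample. For $A,B\in\D^b(X)$ put
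\[
\hom^k(A,B):=\dim\Hom(A,B[k]),\qquad \iota(A,B):=\sum_k\hom^k(A,B).
\]
Serre duality gives $\hom^k(A,B)=\hom^{2-k}(B,A)$, so $\iota$ is symmetric.

The numerical Grothendieck group $\N$, with the pairing $\langle v(A),v(B)\rangle=-\chi(A,B)$, is an even lattice of signature $(2,1)$. We regard $x\in\N_\RR$ also as a linear form, writing $x(v):=\langle x,v\rangle$ and $x(E):=x(v(E))$. A {\it root} is a class $s\in\N$ with $s^2=-2$.

The twist by a spherical object $S$ is denoted by $T_S$. A {\it heart} is always the heart of a bounded t-structure. We write $f\asymp g$ if $f/g$ lies between two positive constants.

\section{Entropy and mass}

Let $G:=\bigoplus_{i=1}^3\O_X(iH)$, a split-generator. By \cite[Theorem~2.7]{DHKK}, the entropy of an autoequivalence $F$ is
\[
h_t(F)=\lim_{n\to\infty}\frac1n\log\sum_k\hom^k(G,F^nG)e^{-kt}.
\]
It is convex in $t$, and $h(F)=h(F^{-1})$ by the symmetry of $\iota$.

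Let $\Stab^\dagger(X)$ be the distinguished component of the space of stability conditions \cite{Bri1,Bri2}, and let $\sigma=(Z,\P)\in\Stab^\dagger(X)$. An object $E\ne0$ has Harder--Narasimhan (HN) factors $E_j$, of phases $\phi_j$. We write $E^+,E^-$ for those of largest and smallest phases $\phi^+,\phi^-$. The {\it mass} and {\it width} of $E$ are
\[
m(E):=\sum_j|Z(E_j)|,\qquad w(E):=\phi^+(E)-\phi^-(E).
\]
The Jordan--H\"older factors of the $E_j$ are the {\it stable factors} of $E$. Their classes satisfy $v^2\ge-2$.

\begin{prop}[\cite{FF}]\label{shift}
The shifting numbers $\tau^\pm(F):=\lim_n\phi^\pm(F^nG)/n$ exist and are equal to $\lim_{t\to\pm\infty}h_t(F)/t$.
\end{prop}

Hence $h_t(F)$ is affine if and only if $\tau^+(F)=\tau^-(F)$. Since $G$ split-generates, we also have $\limsup_n w(F^nE)/n\le\tau^+(F)-\tau^-(F)$ for all $E\neq0$.

\begin{lem}\label{mass}
For fixed $\sigma$ we have $m(E)\asymp\iota(G,E)$ and $\iota(A,B)\le C\,m(A)m(B)$, uniformly in the objects. In particular $h(F)=\lim_n\frac1n\log m(F^nG)$, and $m(F^nE)\le C_E\,m(F^nG)$.
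\end{lem}
\begin{proof}
Mass is subadditive in exact triangles \cite[Proposition~3.3]{Ike}. For a line bundle $L$, the triangle defining $T_L$ gives
\[
\iota(L,E)\,m(L)\le m(E)+m(T_LE).
\]
The right side is at most $Cm(E)$, because $T_L^{-1}\sigma$ lies in the same component as $\sigma$ \cite{BB}. Thus $\iota(G,E)\le Cm(E)$.

Conversely, the complexity $\delta(G,E)$ of \cite{DHKK} is at most $C\iota(G,E)$, by the proof of \cite[Theorem~2.7]{DHKK}. Subadditivity gives $m(F^nE)\le\delta(G,E)m(F^nG)$ for $n\geq0$, and $\iota(A,B)\le\delta(G,A)\iota(G,B)$.
\end{proof}

We use two forms of Mukai's lemma.

\begin{lem}\label{mukai}
\begin{enumerate}
\item[(i)] For the cohomology functors $H^i$ of any heart,
\[
\sum_{i,j}\langle v(H^iA),v(H^jB)\rangle\le\sum_{i,j}\hom^1(H^iA,H^jB)\le\iota(A,B).
\]
The middle sum is zero if $A=B$ is spherical.
\item[(ii)] The HN factors of $E$ satisfy $\sum_j\hom^1(E_j,E_j)\le\hom^1(E,E)$.
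\end{enumerate}
\end{lem}
\begin{proof}
The spectral sequence $E_2^{a,b}=\bigoplus_i\Hom^a(H^iA,H^{i+b}B)\Rightarrow\Hom^{a+b}(A,B)$ is concentrated in $0\le a\le2$, so the column $a=1$ survives. This gives the inequalities in (i). If $A=B$ is spherical, only $b=\pm1$ can contribute to that column. The identity is detected in $E_2^{0,0}$, so $E_2^{1,-1}=0$, and $E_2^{1,1}$ is its Serre dual. For (ii), see \cite[Lemma~2.7]{HMS}.
\end{proof}

The next lemma is also standard.

\begin{lem}\label{path}
Let $\sigma_t$ be a compact path in $\Stab^\dagger(X)$ with $Z_t$ real analytic.
\begin{enumerate}
\item[(i)] For each $E$, the path has a finite subdivision such that the HN factors and stable factors of $E$ are constant on each open piece. At the ends of a piece they are semistable, and their stable factors there are those of $E$.
\item[(ii)] If ${\rm Im}\,Z_t$ is constant, then so are $\P_t((0,1])$ and $\P_t(1)$.
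\end{enumerate}
\end{lem}
\begin{proof}
(i) The mass of $E$ is bounded, so the classes of its stable factors lie in a finite set \cite[Lemma~9.2]{Bri2}. Subdivide wherever the charges of two of these classes are aligned without being identically aligned. Stability is open and semistability is closed, so the factors cannot change elsewhere.

(ii) Let $\P,\P'$ be two of the slicings, at distance less than $\epsilon<1/4$, and let $E\in\P((0,1])$. The part $A$ of $E$ with $\P'$-phases greater than $1$ is an extension of $E$ by an object of $\P'((-\infty,0])$. So $A\in\P((1-\epsilon,1])$ and ${\rm Im}\,Z(A)\ge0$. Since also $A\in\P'((1,1+\epsilon))$, we get $A=0$. The part with $\P'$-phases at most $0$ vanishes in the same way. Finally, $\P(1)$ consists of the objects of the heart with ${\rm Im}\,Z=0$.
\end{proof}

\section{Hyperbolic geometry of stability conditions}

Let $\HH$ be one sheet of $\{p\in\N_\RR\mid p^2=-1\}$. It is a hyperbolic plane with $T_p\HH=p^\perp$. Given an orientation, a unit tangent vector $x\in p^\perp$ extends to a positive orthonormal basis $(x,y)$. We have
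\begin{equation}\label{frame}
v^2=x(v)^2+y(v)^2-p(v)^2,\qquad p'=x,\quad x'=p,\quad y'=0,
\end{equation}
where the derivatives are taken along the geodesic with tangent vector $x$.

Each root $s$ gives a {\it root point} $\pm s/\sqrt2\in\HH$. Two distinct root points at distance $d$ satisfy $2\cosh d=|\langle s,s'\rangle|\ge3$. Let $Y^\circ$ be the universal cover of the complement of the root points.

Bridgeland's covering theorem \cite[Theorem~1.1]{Bri2} and the theorem of Bayer--Bridgeland \cite{BB}, that $\Stab^\dagger(X)$ is contractible and preserved by all autoequivalences, identify $Y^\circ$ with $\Stab^\dagger(X)/\widetilde{GL}{}^+_2(\RR)$. For one of the orientations of $\HH$, this means the following.
\begin{itemize}
\item A unit tangent vector $\xi$ of $Y^\circ$ determines, up to even shift, a stability condition $\sigma_\xi$ with $Z=x+iy$. Along a path we choose it continuously. Rotating $\xi$ by $\alpha$ lowers all phases by $\alpha/\pi$, so mass and width depend only on the base point.
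\item An autoequivalence $F$ acts on $Y^\circ$ by an orientation-preserving isometry covering $\pm[F]$, and $F\sigma_\xi$ is a shift of $\sigma_{F\xi}$.
\item The deck group is $\I/\langle[2]\rangle$.
\end{itemize}
The autoequivalences act on $\HH$ through a non-uniform lattice $\Gamma$ (see \cite[Section~4.1]{FL}). The translation length of $\pm[F]$ on $\HH$ is $\log\rho([F])$.

Let $Y$ be the metric completion of $Y^\circ$. The added points, called {\it cone points}, lie over the root points. Around each of them there are polar coordinates $(r,\theta)$ with $\theta\in\RR$. The space $Y$ is complete, simply connected and locally CAT($-1$), hence CAT($-1$) \cite[II.3.14, II.4.1]{BH}. Its geodesics are the polygonal paths with vertices at cone points such that the {\it angle} $\Theta:=\theta_{\rm out}-\theta_{\rm in}$ at each vertex satisfies $|\Theta|\ge\pi$.

By Lemma~\ref{path} and \eqref{frame}, along a geodesic in $Y^\circ$ we have
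\begin{equation}\label{lip}
|m'|\le\sum|p(v)|,
\end{equation}
where the sum runs over the classes of the stable factors. If $v^2\ge0$, then $|p(v)|\le|Z(v)|$. If $v$ is a root whose root point is at distance $r$, then $|p(v)|=\sqrt2\cosh r$ and $|Z(v)|=\sqrt2\sinh r$.

\begin{lem}\label{cone}
Let $c$ be a cone point over $p_0\in\HH$, and let $\sigma(r,\theta)$ be the stability condition of the outward radial vector, for $r$ small. There is a spherical object $S=S_c$ with $v(S)\in\RR p_0$, unique up to shift, which is stable for all $\sigma(r,\theta)$. The twist $T_S$ is a rotation about $c$ by $\pm\pi$, with a sign independent of $c$. Shift $S$ so that it has phase $0$. Then:
\begin{enumerate}
\item[(i)] $\chi(S,E)=\sqrt2\,p_0(E)$ for all $E$.
\item[(ii)] Let $\psi^+(E)$ and $\psi^-(E)$ be the extreme phases of those stable factors of $E$ which are not shifts of $S$, if there are any. Then $\phi^\pm$ and $\psi^\pm$ are continuous and piecewise analytic in $\theta$, and uniformly in $E$,
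\[
\partial_\theta\psi^\pm=-1/\pi+O(r),\qquad -1/\pi-O(r)\le\partial_\theta\phi^\pm\le0.
\]
\item[(iii)] For fixed $E$ and $\theta$ in a compact interval, the sum of the norms of the classes of the stable factors of $E$ stays bounded as $r\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $v\in\N\setminus\RR p_0$ satisfy $v^2\ge-2$, and let $v_\perp$ be its projection to $p_0^\perp\cong\CC$. These projections lie in a lattice, so $|v_\perp|$ is bounded below. Hence $p_0(v)^2\le|v_\perp|^2+2\le C|v_\perp|^2$, and uniformly in $v$,
\begin{equation}\label{near}
Z(v)=e^{-i\theta}v_\perp(1+O(r)),\qquad\partial_\theta Z(v)=-ie^{-i\theta}v_\perp(1+O(r)).
\end{equation}
On the other hand, $Z(p_0)=-\sinh r$. So for small $r$, a semistable object of class $\pm\sqrt2p_0$ is stable, and therefore stays stable for all small $r$ and all $\theta$. It is unique up to shift, because two such objects of equal phase have $\chi=2$.

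After applying an element of $\I$, we may assume that $c$ is in the closure of the geometric chamber. By \cite[Sections~12 and 13]{Bri2} (see also \cite[Section~2]{BB}), the spherical bundle $S$ of class $\pm\sqrt2p_0$ is stable on the two walls ending at $c$. Moreover, $T_S^2$ is the deck transformation of a small loop around $p_0$, with an orientation independent of $S$. Its only fixed point is $c$, so $T_S$ fixes $c$ and rotates by half of that angle.

Phase $0$ means $v(S)=-\sqrt2p_0$, which gives (i). Statement (ii) follows from \eqref{near} and Lemma~\ref{path}(i). For the continuity of $\psi^\pm$, note that a semistable object with class outside $\RR p_0$ has a stable factor which is not a shift of $S$.

For (iii), Lemma~\ref{path}(ii) shows that the number of stable factors which are shifts of $S$ does not depend on $r$. It is therefore bounded. The other stable factors satisfy $\|v\|\le C|Z(v)|$. So \eqref{lip} gives $|\partial_rm|\le C(m+1)$, and $m$ is bounded.
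\end{proof}

Put $\ell(F):=\inf_{q\in Y}d(q,Fq)$. An {\it axis} of $F$ is a geodesic line $\gamma$ with $F^{-1}\gamma(t)=\gamma(t+\ell(F))$, where $\ell(F)>0$. It is unique if it exists. With this orientation, the mass and width of $F^nE$ at $\gamma(t)$ are those of $E$ at $\gamma(t+n\ell(F))$.

\begin{prop}\label{noaxis}
If $F$ has no axis, then $h(F)=0$, and some $F^k[j]$ with $k\ge1$ preserves a heart or is a power of a spherical twist.
\end{prop}
\begin{proof}
Choose $q_n$ with $d(q_n,Fq_n)\to\ell(F)$.

Suppose first that a subsequence converges in $\HH/\Gamma$. Since $\I$ is transitive on the fibres of $Y\to\HH$, we may take all $q_n$ in the orbit of one point $q$. Then $d(q_n,Fq_n)$ is the length of a polygonal path in $\HH$ from the image of $q$ to one of its $\Gamma$-translates, with vertices at root points. Only finitely many such lengths lie below a given bound, so the infimum is attained. As $F$ has no axis, it fixes a point \cite[II.6.8]{BH}. Stabilizers in $\Gamma$ are finite, so a power of $F$ acts on $Y$ trivially or as a power of some $T_{S_c}$.

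An autoequivalence acting trivially on $Y$ fixes, after a shift, a geometric stability condition. It then permutes the skyscraper sheaves and is trivial on $\N$, so it comes from the finite group ${\rm Aut}(X)$. It also commutes with every $T_{S_c}$. Hence some $F^k[j]$ is a power, possibly zero, of a spherical twist. Such a functor has entropy zero, since
\begin{equation}\label{twist}
m(T_S^nE)\le m(E)+|n|\,\iota(S,E)\,m(S).
\end{equation}

Otherwise $q_n$ goes out a cusp. Deep horoballs contain no root points, so they lift isometrically to $Y$, and $F$ preserves one such lift. There \eqref{lip} gives $|m'|\le Cm$ uniformly in the object, while $d(q,Fq)$ can be made arbitrarily small. Thus $h(F)=0$ by Lemma~\ref{mass}.

Let $z$ be the primitive isotropic class of the cusp. Deep in the horoball, $|Z(z)|<|Z(v)|$ for all $v\ne0,\pm z$ with $v^2\ge-2$. So there are no walls for $z$, and a shift of $F$ permutes the stable objects of class $z$ and a given phase. By \cite[Lemma~7.3]{BM}, an equivalence $\D^b(X)\cong\D^b(X',\alpha)$ with a twisted K3 surface takes these objects to the skyscraper sheaves. The skyscraper sheaves determine the standard t-structure, so this shift of $F$ preserves a heart.
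\end{proof}

\section{Results}

\begin{defn}
A geodesic line in $Y$ is {\it flat} if all its angles lie in $\pi\ZZ$. It is {\it straight} if it has no cone point, or if all its angles equal $\pi$, or if all equal $-\pi$.
\end{defn}

Thus a straight line projects to a geodesic of $\HH$ and passes all root points on the same side.

\begin{thm}\label{axis}
Let $F$ have an axis, with angles $\Theta_1,\dots,\Theta_R$ in one period. Then
\begin{equation}\label{ineq}
h(F)\ge\ell(F)\ge\log\rho([F]),\qquad\tau^+(F)-\tau^-(F)\ge\sum_{i=1}^R\left(\frac{|\Theta_i|}{\pi}-1\right).
\end{equation}
Moreover, the following are equivalent.
\begin{enumerate}
\item[(i)] $h(F)=\log\rho([F])$.
\item[(ii)] $h_t(F)$ is an affine function of $t$.
\item[(iii)] A shift of $F$ preserves a heart.
\item[(iv)] The axis is straight.
\end{enumerate}
\end{thm}

By \eqref{ineq} and Proposition~\ref{noaxis}, $F$ has an axis if and only if $h(F)>0$.

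\begin{thm}\label{main1}
An autoequivalence $F$ satisfies $h(F)=\log\rho([F])$ if and only if some $F^k[j]$ with $k\ge1$ preserves a heart or is a power of a spherical twist.
\end{thm}

\begin{thm}\label{main2}
Let $\rho([F])>1$. Up to even shifts, the elements $F'\in\I F$ with $h(F')=\log\rho([F])$ form exactly one $\I$-conjugacy class if the invariant geodesic of $[F]$ in $\HH$ contains no root point, and exactly two otherwise.
\end{thm}

\begin{thm}\label{main3}
Let $h(F)>0$. Then $\iota(G,F^nG)\asymp e^{nh(F)}$ for $n\ge0$. For each object $E$, either $m(F^nE)$ is bounded for $n\ge0$, or $m(F^nE)\asymp e^{nh(F)}$. If the axis is not flat, the second case holds for all $E\ne0$. In particular, $F$ is then pseudo-Anosov in the sense of \cite{FFHKL}.
\end{thm}

\section{Proofs}

\subsection{Convexity}
Let $g_1(u):=\cos\pi u$. Let $g_2$ be the function equal to $1$ on $(-\frac12,\frac12]$ with $g_2(u+1)=-g_2(u)$. Both satisfy
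\begin{equation}\label{g}
g(u)+g(u')\ge0\quad\text{if }0\le u\le2\text{ and }\min(u+1,2)\le u'\le2.
\end{equation}
For an object $E$ and a unit tangent vector $\xi$ of $Y^\circ$, put
\[
V:=\sum_jg_2(\phi_j)v(E_j),\qquad M:=x(V)=\sum_j|x(E_j)|,\qquad D_i:=\sum_jg_i(\phi_j)p(E_j).
\]
Thus $V$ is the sum of the classes of the cohomology objects of $E$ for the heart $\A_\xi:=\P_\xi((-\frac12,\frac12])$. We have $D_2=p(V)$ and $D_i(-\xi)=-D_i(\xi)$. Along a geodesic, these quantities are evaluated at its tangent vector.

\begin{prop}\label{convex}
Along any geodesic of $Y$, the mass of $E$ extends to a continuous convex function with $m''\ge m-\hom^1(E,E)$ as distributions. The function $p(V)$, defined away from the cone points, is nondecreasing.
\end{prop}
\begin{proof}
{\it Step 1: segments in $Y^\circ$.} For $f=|Z(v)|$, \eqref{frame} gives
\begin{equation}\label{second}
f'=\frac{x(v)p(v)}f,\qquad f''=\frac{x(v)^2}f+\frac{p(v)^2y(v)^2}{f^3}=f-\frac{y(v)^2}{f^3}\,v^2.
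\end{equation}
If $v^2>0$ then $f\ge1$. So in all cases $f''\ge0$ and $f''\ge f-\max(v^2,0)$. By Lemma~\ref{mukai}(ii), on the pieces of Lemma~\ref{path}(i) we get $m''\ge0$ and $m''\ge m-\hom^1(E,E)$. After a further subdivision, $M''=M\ge0$.

Let $E_j$ be the HN factors at time $t_0$. For $t$ near $t_0$ they occupy disjoint intervals of phases. Hence
\[
m(t)\ge\sum_j|Z_t(E_j)|,\qquad M(t)\ge x_t(V(t_0)),
\]
with equality at $t_0$. The right sides are smooth, with derivatives $D_1$ and $D_2$ at $t_0$. So $m$ and $M$ are convex on the segment, with subgradients $D_1$ and $D_2$.

It remains to show that $m$ is continuous at a cone point $c$, and that neither $D_i$ jumps down there. Reversing the geodesic if necessary, assume $\Theta\ge\pi$.

{\it Step 2: continuity, and the case $\Theta=\pi$.} By Lemmas~\ref{path}(i) and \ref{cone}(iii), $m$ and $M$ are Lipschitz functions of the unit tangent vector over any sector of finite angle at $c$. So they have limits as the frame tends to a given frame at $p_0$, independently of $\theta$. If $\Theta=\pi$, then near $c$ our geodesic is a limit of geodesics in the open half-disc that it bounds. Convexity of $m$ and $M$ passes to the limit.

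{\it Step 3: a filtration.} Let $S=S_c$ have phase $0$ for $\sigma(r,\theta)$. For $0\ne f\in\Hom(S,E[k])$, let $u_\theta(f)$ be the largest $u$ such that $f$ factors through an object with all phases at least $u$.

The HN filtration of $E$ gives a spectral sequence with initial terms $\Hom(S,E_j[k])$, to which we assign the weight $\phi_j+k$. It converges to $\Hom^*(S,E)$, filtered by $u_\theta$. By Serre duality all weights lie in $[0,2]$. Each differential raises the weight by more than $1$. So \eqref{g} gives, for $g=g_1$ or $g_2$,
\begin{equation}\label{ss}
\sum_jg(\phi_j)\chi(S,E_j)=\sum_{j,k}g(\phi_j+k)\hom^k(S,E_j)\ge\sum_fg(u_\theta(f)).
\end{equation}
Here $f$ runs over any homogeneous basis of $\Hom^*(S,E)$ adapted to the filtration.

{\it Step 4: the case $\Theta>\pi$.} Let $\theta$ and $\theta'=\theta+\Theta$ be the incoming and outgoing rays. By Lemma~\ref{cone}(ii), for small $r$ all objects satisfy $\psi^-_\theta\ge\psi^-_{\theta'}+1$ and $\phi^-_\theta\ge\phi^-_{\theta'}$. We claim that
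\[
u:=u_{\theta'}(f)>0\quad\Longrightarrow\quad u_\theta(f)\ge\min(u+1,2).
\]
Indeed, $f$ factors through an object $B$ with $\phi^-_{\theta'}(B)\ge u$. At $\theta$, every stable factor of $B$ either has phase at least $u+1$, or is $S[n]$ with $n\ge1$. So the part of $B$ with phases less than $\min(u+1,2)$ is a sum of copies of $S[1]$. As $\Hom(S,S[1])=0$, the map $S\to B$ lifts to the remaining part. This proves the claim.

By \eqref{g} and $g(0)=1$, we get $g(u_\theta(f))+g(u_{\theta'}(f))\ge0$ for all $f$. Two filtrations of a vector space have a common adapted basis. Add the inequalities \eqref{ss} at $\theta$ and $\theta'$ for such a basis. Since $p=p_0+O(r)$, Lemma~\ref{cone}(i) and (iii) give
\[
D_i(r,\theta)+D_i(r,\theta')\ge-O(r).
\]
The value of $D_i$ on the incoming part of the geodesic is $-D_i(r,\theta)$. Letting $r\to0$ finishes the proof.
\end{proof}

\subsection{Width}

\begin{prop}\label{width}
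Let $c_0$ be a cone point and $E=S_{c_0}$. Along any geodesic starting at $c_0$, the width of $E$ is nondecreasing. At a vertex of angle $\Theta$ it jumps by at least $|\Theta|/\pi-1$.
\end{prop}
\begin{proof}
Near $c_0$ we have $p(V)=\sqrt2\cosh r$. By Proposition~\ref{convex}, $p(V)>0$ along every geodesic starting at $c_0$.

{\it Step 1: signs of cohomology objects.} Let $\xi$ be the tangent vector of $[c_0,q]$ at $q\in Y^\circ$. Let $\xi'$ make an acute angle with $\xi$. For all but countably many $\xi'$, the geodesic line $L$ through $q$ perpendicular to $\xi'$ lies in $Y^\circ$. We claim that then every nonzero cohomology object $H^i$ of $E$ for $\A_{\xi'}$ satisfies $p(H^i)>0$.

Transport $\xi'$ parallelly along $L$. The heart $\A_{\xi'}$ is constant by Lemma~\ref{path}(ii). By Lemma~\ref{mukai}(i), we have $v(H^i)^2<0$ and $\langle v(H^i),v(H^j)\rangle\le0$. In signature $(2,1)$, this puts all $v(H^i)$ in one component of the negative cone. So the sign of $p(H^i)$ depends neither on $i$ nor on $p\in\HH$.

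The geodesics from $c_0$ to points of $L$ are never tangent to $L$, so they all arrive from the same side. At the point of $L$ nearest to $c_0$, the arriving tangent vector is therefore the transport of $\xi'$. There $\sum_ip(H^i)=p(V)>0$, which proves the claim.

Measure phases by $\sigma_\xi$, and put $k^+:=\lceil\phi^+\rceil$ and $k^-:=\lfloor\phi^-\rfloor$. The hearts $\A_{\xi'}$ are the $\P_\xi((b,b+1])$ with $-1<b<0$. Take $b$ slightly less than $\phi^+-k^+$, or $b+1$ slightly greater than $\phi^--k^-$. Then $E^+[-k^+]$, respectively $E^-[-k^-]$, is a cohomology object. Hence
\begin{equation}\label{sign}
v(E^\pm)^2<0,\qquad p(E^\pm[-k^\pm])>0.
\end{equation}

{\it Step 2: segments.} The phase of a class $v$ has derivative $-y(v)p(v)/(\pi|Z(v)|^2)$. We have $y(E^+[-k^+])\le0\le y(E^-[-k^-])$. So by \eqref{sign}, $\phi^+$ is nondecreasing and $\phi^-$ is nonincreasing.

{\it Step 3: vertices.} At a vertex $c$, measure phases and define $k^\pm$ by the outward radial vectors, with $S=S_c$ of phase $0$. On the incoming ray this reverses $\xi$, and hence the second sign in \eqref{sign}. The forms $p$ and $p_0$ have the same sign on a class of negative square. So $\chi(S,E^\pm[-k^\pm])<0$, and $\hom^1(S,E^\pm[-k^\pm])\ne0$.

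In particular, $E^\pm$ is not a sum of shifts of $S$, so $\psi^\pm_{\rm in}=\phi^\pm_{\rm in}$. We also obtain nonzero maps $S[k^+-1]\to E^+$ and $E^-\to S[k^-+1]$. The first stays nonzero as a map to $E$, because $S[k^+]$ has no maps to the part of $E$ with phases less than $\phi^+$. Dually, the second stays nonzero as a map from $E$. Since $S$ has phase $0$ on the outgoing ray too, these maps and Lemma~\ref{cone}(ii) give
\begin{equation}\label{turn}
\begin{aligned}
\Theta\ge\pi:&\quad\phi^+_{\rm out}\ge\phi^+_{\rm in}-1,&\quad\phi^-_{\rm out}&\le\phi^-_{\rm in}-|\Theta|/\pi+O(r),\\
\Theta\le-\pi:&\quad\phi^-_{\rm out}\le\phi^-_{\rm in}+1,&\quad\phi^+_{\rm out}&\ge\phi^+_{\rm in}+|\Theta|/\pi-O(r).
\end{aligned}
\end{equation}
Now let $r\to0$.
\end{proof}

\subsection{Flat axes}
In this subsection $F$ has a flat axis with cone points $c_i$ $(i\in\ZZ)$, so that $F^{-1}c_i=c_{i+R}$. Put $S_i:=S_{c_i}$ and $T_i:=T_{S_i}$. By Lemma~\ref{cone},
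\[
c_{i+1}=T_i^{k_i}c_{i-1},\qquad S_{i+1}\cong T_i^{k_i}S_{i-1}\ \text{ up to shift},
\]
where $k_i=\pm\Theta_i/\pi$ with a fixed sign. So all segments $[c_i,c_{i+1}]$ have the same length $d=\ell(F)/R$.

By Lemma~\ref{path}(ii), suitable shifts of $S_i$ and $S_{i+1}$ are stable of phase $0$ on the open segment between $c_i$ and $c_{i+1}$. Hence $\Hom^*(S_i,S_{i+1})$ lies in one degree and has dimension $a=2\cosh d\ge3$.

Let $E:=S_0$. It lies in the triangulated subcategory generated by $S_i$ and $S_{i+1}$. So on that segment, all its stable factors are shifts of these two objects and have integral phases. By Proposition~\ref{convex}, the mass of $E$ vanishes only at $c_0$. Thus $E$ is not a shift of $S_c$ for any $c\ne c_0$.

\begin{lem}\label{pi}
Suppose that $|\Theta_i|=\pi$ for all $i$. If the axis is straight, then $h(F)\le\ell(F)$. Otherwise $\tau^+(F)>\tau^-(F)$.
\end{lem}
\begin{proof}
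Let $i\ge1$ and $\Theta_i=\pi$. By \eqref{turn}, $\phi^-_{\rm out}<\phi^-_{\rm in}$ at $c_i$, so $\Hom(E,S_i[\phi^-_{\rm out}])=0$. Therefore:
\begin{equation}\label{quot}
\text{between $c_i$ and $c_{i+1}$, a shift of $S_{i+1}$ is a stable quotient of $E^-$.}
\end{equation}
If $\Theta_{i+1}=-\pi$, this gives $\phi^-_{\rm out}\le\phi^-_{\rm in}$ at $c_{i+1}$. Also $\phi^+_{\rm out}\ge\phi^+_{\rm in}+1$ by \eqref{turn}, so the width grows by at least $1$. On an axis which is not straight, this happens in every period. Proposition~\ref{width} then gives $\tau^+(F)>\tau^-(F)$.

Now let all $\Theta_i=\pi$; the other straight case is dual. We show by induction on $i\ge0$ that between $c_i$ and $c_{i+1}$, the object $E$ is semistable and has no shift of $S_{i+1}$ as a subobject of the same phase. This is clear for $i=0$.

Assume it for $i-1$, and shift $E$ to have phase $0$ on the incoming ray at $c_i$. By Lemma~\ref{cone}(ii), its phases on the outgoing ray are $0$ or $-1$, and only copies of $S_i$ can have phase $0$. These are excluded by $\Hom(S_i,E)=0$. So $E$ is semistable. By \eqref{quot}, it has a shift of $S_{i+1}$ as a quotient. If this were also a subobject, $E$ would have a nonzero noninvertible endomorphism. This completes the induction.

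The axis projects to a geodesic of $\HH$. So the mass of $S_0$ at distance $t$ after $c_0$ is $\sqrt2\sinh t$, and likewise for $S_1$. Hence $m(F^nK)\le C_Ke^{n\ell(F)}$ for all $K$ in the triangulated subcategory $\langle S_0,S_1\rangle$.

Both $F^{-2}$ and $T_{2R}^{k_{2R}}\cdots T_1^{k_1}$ send $(c_0,c_1)$ to $(c_{2R},c_{2R+1})$, so they agree on $Y$. Every $T_i$ is a word in $T_0$ and $T_1$. Thus $F^2$ acts on $Y$, and hence on masses, as a word $W$ in $T_0$ and $T_1$. The objects $G$ and $WG$ are joined by a finite chain of morphisms with cones in $\langle S_0,S_1\rangle$. Therefore
\[
m(W^{n+1}G)\le m(W^nG)+Ce^{2n\ell(F)},
\]
and $h(F)\le\ell(F)$.
\end{proof}

\begin{lem}\label{gain}
If the flat axis is not straight, then $h(F)>\ell(F)$.
\end{lem}
\begin{proof}
Write $[A]:=\Hom^*(E,A)$ and $\iota(A):=\dim[A]$. Let $A,B$ be spherical, with $U:=\Hom^*(A,B)$ of dimension $a$ and in one degree. The maps $U\otimes A\to B\to U\otimes A[2]$ defining $T_A^{\pm1}B$ induce
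\[
\mu:U\otimes[A]\to[B],\qquad\nu:[B]\to U\otimes[A],
\]
and we have
\begin{equation}\label{rank}
\iota(T_AB)=a\iota(A)+\iota(B)-2\rk\mu,\qquad\iota(T_A^{-1}B)=a\iota(A)+\iota(B)-2\rk\nu.
\end{equation}

If $E$ is not a shift of $A$, then $\Hom^2(A,A)$ annihilates $[A]$. Otherwise, Serre duality would give a nonzero composite $A[k]\to E\to A[k]$, making $A[k]$ a summand of $E$. So in this case $\nu\mu=0$ and $\rk\mu+\rk\nu\le\iota(B)$. In the same way, if $E$ is not a shift of $B$, then $\mu\nu=0$ and $\rk\mu+\rk\nu\le a\iota(A)$.

Put $\iota_i:=\iota(S_i)$, so $\iota_0=2$ and $\iota_1=a$. Fix $i\ge1$, assume inductively that $\iota_i\ge\iota_{i-1}$, and put $b_j:=\iota(T_i^jS_{i-1})$. For $j\ne0$, the path from $c_0$ through $c_i$ to $T_i^jc_{i-1}$ is a geodesic, so $T_i^jc_{i-1}\ne c_0$. Then \eqref{rank} gives
\[
b_{\pm1}\ge a\iota_i-b_0\ge b_0,\qquad b_{j-1}+b_{j+1}\ge2\max(b_j,a\iota_i)\quad(j\ne0).
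\]
So $b_j$ is nondecreasing as $j$ moves away from $0$ in either direction, and $b_{\pm2}\ge2a\iota_i-b_0\ge a\iota_i$. Hence
\begin{equation}\label{rec}
\iota_i\le a\iota_i-\iota_{i-1}\le\iota_{i+1}\le(a|k_i|+1)\iota_i.
\end{equation}
Moreover, if $|k_i|\ge2$, then
\begin{equation}\label{better}
\iota_{i+1}\ge a\iota_i.
\end{equation}

We claim that \eqref{better} also holds if $i\ge2$, $k_{i-1}=1$ and $k_i=-1$. For the pair $(A,B)=(S_{i-1},S_i)$, \eqref{rank} gives
\[
2\rk\nu=a\iota_{i-1}+\iota_i-\iota_{i-2}\ge a\iota_{i-1}.
\]
This $\nu$ is adjoint to the map $\mu$ of the pair $(S_i,S_{i-1})$, so its image lies in $\CC^a\otimes{\rm Im}\,\mu$. For the latter pair we get $\rk\mu\ge\iota_{i-1}/2$, and hence $\rk\nu\le\iota_{i-1}/2$. Now \eqref{rank} proves the claim.

Since the axis is not straight, \eqref{better} holds at least once in each period. Put $\lambda:=e^d$, so that $a=\lambda+\lambda^{-1}$, and put $\eta_i:=\iota_i-\lambda^{-1}\iota_{i-1}>0$. By \eqref{rec}, $\eta_{i+1}\ge\lambda\eta_i$. When \eqref{better} holds,
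\[
\eta_{i+1}\ge\lambda\eta_i+\iota_{i-1}\ge(\lambda+\kappa)\eta_i
\]
for a fixed $\kappa>0$, by the upper bound in \eqref{rec}. Thus $\iota_{nR}=\iota(F^nE,E)$ has exponential growth rate greater than $Rd=\ell(F)$. Lemma~\ref{mass} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{axis}}
The mass of $\O_X$ along the axis $\gamma$ satisfies $m''\ge m$. So it grows at least like $e^{|t|}$ in one of the two directions, and $h(F)=h(F^{-1})\ge\ell(F)$. The projection $Y\to\HH$ preserves lengths of paths, so $\ell(F)\ge\log\rho([F])$. This is an equality if $\gamma$ is straight. It is strict if $\gamma$ is not flat, since the projected path then has a corner. The bound on $\tau^+-\tau^-$ follows from Proposition~\ref{width}, applied to a cone point of $\gamma$. This proves \eqref{ineq}.

(i)$\Rightarrow$(iv). We have $h(F)=\ell(F)=\log\rho([F])$. So $\gamma$ is flat, and it is straight by Lemma~\ref{gain}.

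(iv)$\Rightarrow$(i). We must show $h(F)\le\ell(F)$. By Lemma~\ref{pi}, we may assume that $\gamma$ has no cone point. Its normal vector $y$ spans the fixed line of $\pm[F]$, so it is proportional to an integral vector. It is orthogonal to no root, so $|y(s)|$ is bounded below on roots.

By Lemma~\ref{path}(ii), the sum of $|y(v)|$ over the stable factors of $G$ is constant along $\gamma$. So the number of spherical stable factors is bounded. Then \eqref{lip} gives $m'\le m+C$, and $m(t)=O(e^t)$.

(iii)$\Rightarrow$(ii). If $F'=F[j]$ preserves a heart, the objects $F'^nG$ have cohomology in a fixed range of degrees. By Serre duality, $\Hom^*(G,F'^nG)$ also lies in a fixed range. So $h_t(F')$ is constant.

(ii)$\Rightarrow$(iv). We have $\tau^+(F)=\tau^-(F)$. So all $|\Theta_i|=\pi$ by \eqref{ineq}, and $\gamma$ is straight by Lemma~\ref{pi}.

(iv)$\Rightarrow$(iii). We push $\gamma$ off the cone points. Its projection is $y^\perp\cap\HH$. Let $z\in y^\perp$ be a nonzero isotropic vector, and put $L_\epsilon:=(y+\epsilon z)^\perp\cap\HH$. For $\epsilon>0$ these geodesics lie on one side of $L_0$. Choose the sign of $z$ so that this is the side on which all sectors at the cone points have angle $\pi$. Then along any compact part of $\gamma$, and for small $\epsilon$, the nearby part of $L_\epsilon$ lifts to $Y^\circ$.

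For $\gamma(t)\in Y^\circ$, let $\A_{t,\epsilon}$ be the heart $\P((0,1])$ of the tangent vector of this lift at the point nearest to $\gamma(t)$. By Lemma~\ref{path}(i), the truncations of any given object for $\A_{t,\epsilon}$ are independent of $\epsilon$ once $\epsilon>0$ is small. Hence
\[
\A_t:=\{E\mid E\in\A_{t,\epsilon}\text{ for all small }\epsilon>0\}
\]
is the heart of a bounded t-structure. With phases chosen continuously along the lifts, $\A_t$ is independent of $t$ by Lemma~\ref{path}(ii). The isometry $\pm[F]^{-1}$ fixes $y$ and multiplies $z$ by a positive number. So $F^{-1}\A_t$ is a shift of $\A_{t+\ell(F)}=\A_t$.
\qed

\subsection{Proof of Theorem~\ref{main1}}
If $F$ has no axis, both conditions hold, by Proposition~\ref{noaxis} and $0\le\log\rho([F])\le h(F)$.

Let $F$ have an axis. Then $h(F)>0$, so by \eqref{twist} no $F^k[j]$ is a power of a twist. The functors $F$ and $F^k$ have the same axis. The statement now follows from Theorem~\ref{axis}.
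\qed

\subsection{Proof of Theorem~\ref{main2}}
Modulo even shifts, $\I F$ is the set of all lifts to $Y$ of the isometry $g=\pm[F]$ of $\HH$. All of them have positive entropy. By Theorem~\ref{axis}, a lift satisfies \eqref{GY} if and only if it preserves a straight line over the invariant geodesic of $g$.

Such a line is determined by a lift of one short segment and, if there are root points on the geodesic, by the common sign of its angles. So these lines form one or two orbits under the deck group, as in the statement. Lifts of $g$ preserve signed angles, and the deck group acts simply transitively on each fibre of $Y^\circ$. Hence each of these lines is preserved by exactly one lift. The uniqueness of the axis makes this correspondence a bijection, and it is equivariant under $\I$.
\qed

\subsection{Proof of Theorem~\ref{main3}}
Let $\gamma$ be the axis, parametrized so that $\gamma([-\epsilon,\epsilon])\subset Y^\circ$, and put $\ell:=\ell(F)$. We write $m(t)$ and $M(t)$ for the functions of a fixed object along $\gamma$. All other masses and classes $V$ are taken at $\gamma'(0)$.

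{\it Step 1: estimates for one object.} Let $m(F^nB)$ be unbounded for $n\ge0$, and put $b:=\hom^1(B,B)$. By Proposition~\ref{convex}, the mass of $B$ is eventually increasing, and for large $t$,
\[
m(t)-b\ge(m(t-\epsilon)-b)\cosh\epsilon.
\]
The sum $\sum_j|y(B_j)|$ is constant on $[n\ell-\epsilon,n\ell]$, so it is at most $m(n\ell-\epsilon)$. Hence there is $\kappa>0$ such that, for large $n$,
\[
M(n\ell)\ge m(n\ell)-m(n\ell-\epsilon)\ge\kappa\,m(n\ell).
\]
Thus $V_n:=V(F^nB)$ satisfies $x(V_n)\ge\kappa\,m(F^nB)\to\infty$.

Lemma~\ref{mukai}(i) gives $V_n^2\le\iota(B,B)$. By \eqref{frame}, $|p(V_n)|$ tends to infinity and eventually exceeds $|y(V_n)|$. Since $p(V_n)$ is nondecreasing, $p(V_n)\ge|y(V_n)|$ for large $n$.

The sequence $m(F^{-k}G)$ is also unbounded. In the same way, $V'_k:=V(F^{-k}G)$ satisfies $x(V'_k)\ge\kappa\,m(F^{-k}G)$ and $p(V'_k)\le-|y(V'_k)|$ for large $k$.

{\it Step 2: supermultiplicativity.} By Lemma~\ref{mukai}(i), for large $k$ and $n$,
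\begin{equation}\label{super}
\iota(G,F^{k+n}B)\ge\langle V'_k,V_n\rangle\ge x(V'_k)x(V_n)\ge\kappa^2\,m(F^{-k}G)\,m(F^nB).
\end{equation}
Put $a_n:=\iota(G,F^nG)\asymp m(F^{\pm n}G)$. Taking $B=G$ and using Lemma~\ref{mass}, we get $a_{k+n}\asymp a_ka_n$. Fekete's lemma gives $a_n\asymp e^{nh(F)}$. For general $B$, fix a large $n$ in \eqref{super}. Together with Lemma~\ref{mass}, this gives $m(F^kB)\asymp e^{kh(F)}$.

{\it Step 3: bounded orbits.} Let $E\ne0$ have bounded forward orbit. We show that $\gamma$ is flat. The convex function $m(t)$ is nonincreasing, so $\int_0^\infty m''<\infty$. The stable factors of the objects $F^nE$ on $\gamma([-\epsilon,\epsilon])$ have finitely many classes. For each such class $v$, \eqref{second} shows that $|Z(v)|''$ is bounded below by a positive constant, unless $v\in\RR y$.

So at some large time, all stable factors of $E$ have classes in $\RR y$. There $D_1=0$. Hence $m$ is constant from then on, and by \eqref{second} all later stable factors have classes in $\RR y$. In particular, $M=0$ on all later segments.

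Consider a later vertex of angle $\Theta$. By Step~2 of the proof of Proposition~\ref{convex}, the limit of $M$ on the outgoing ray can be computed with the stable factors on the incoming ray. It equals $|\sin\Theta|\,m$. Since $m>0$, we get $\Theta\in\pi\ZZ$. By periodicity, $\gamma$ is flat.
\qed

\end{document}
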